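\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,a4}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ass}{\operatorname{Ass}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\subjclass[2020]{Primary 13C05; Secondary 13E05, 13E10, 54G12}
\title{The Cantor-Bendixson rank of noetherian modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cornulier computed the Cantor-Bendixson rank of a noetherian module, in the space of its quotients, when all residue fields are finite. We treat arbitrary commutative rings. We determine the rank of every noetherian module up to a finite term. We determine it exactly if the module has no infinite simple submodule, and more generally if the residue fields of its infinite simple submodules are perfect and large. This covers all reduced noetherian rings, and all finitely generated algebras over $\mathbf{C}$, $\mathbf{R}$ or $\mathbf{Q}_p$. In general, the finite term is not computable.
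\end{abstract}
\maketitle

\section{Introduction}

Rings are commutative and unital. Let $M$ be a noetherian module over a ring $A$. Dividing by the annihilator of $M$, we may and do assume that $A$ is noetherian. The set $\Sub(M)$ of submodules of $M$ is a compact subspace of $2^M$. We write $\rk(M)$ for the Cantor-Bendixson rank of the zero submodule in this space, isolated points having rank $0$. For $M=A=\mathbf{Z}[x_1,\dots,x_n]$ we obtain the space of marked rings on $n$ generators, and replacing $\mathbf{Z}$ by a field we obtain the space of marked algebras. In both spaces, the point defined by a quotient $B$ has rank $\rk(B)$.

Let $\ell(M)$ be the ordinal length of $M$ \cite{Bass,Gull}, and write $\ell(M)=\omega\cdot\ell'(M)+n$ with $n$ finite. Cornulier \cite[Theorems 1 and 12]{Co1} proved that $\rk(M)=\ell'(M)$ if $A$ is a finitely generated ring, and more generally if all simple subquotients of $M$ are finite. He later extended this to groups with operators whose quotients are residually finite \cite{Co2}; see also \cite{Co3} for the cardinality of $\Sub(M)$. Without the finiteness assumption, he obtained the bounds $\ell'(M)\le\rk(M)\le\ell(M)$ and left open how far they can be improved. He also settled the case of a discrete valuation ring with infinite residue field, where the answer depends on the parity of the torsion-free rank \cite[Lemma 15]{Co1}. To our knowledge, even the rank of $\mathbf{C}[x,y]$, which these bounds place between $\omega$ and $\omega^2$, had not been determined.

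Our results involve the following invariants. Let $\Lambda(M)$ be the largest submodule of finite length of $M$, and $\Lambda_\mm(M)$ its component at a maximal ideal $\mm$. For a prime $\PP$, let $\ell_\PP(M)$ be the length of the $A_\PP$-module $\Lambda(M_\PP)$; it is nonzero exactly when $\PP\in\Ass(M)$. Let $\Omega$ be the set of maximal ideals of $A$ with infinite residue field. When $A/\PP$ is infinite, define the ordinal
$$h(\PP)=\sup\{h(\QQ)+1\mid \QQ\supsetneq\PP\text{ prime, }A/\QQ\text{ infinite}\}.$$
If $J$ is a finite intersection of primes of coheight one and $\widetilde B$ is the normalization of $B=A/J$, set
$$\delta_\mm(B)=\operatorname{length}_{A_\mm}(\widetilde B/B)_\mm,\qquad \delta(B)=\sum_{\mm\in\Omega}\delta_\mm(B)\in\mathbf{N}\cup\{\infty\}.$$
Call a prime $\PP$ {\it exceptional} if it has coheight one, lies in some member of $\Omega$, and satisfies $\delta(A/\PP)<\infty$. Then $h(\PP)=1$. Call $\PP$ {\it odd} (for $M$) if it is exceptional and $\ell_\PP(M)$ is odd. Let $J(M)$ be the intersection of the odd primes, with $J(M)=A$ if there are none. Put $w_\PP(M)=\lfloor\ell_\PP(M)/2\rfloor$ if $\PP$ is exceptional, and $w_\PP(M)=\ell_\PP(M)$ otherwise. Define
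\begin{align*}
\mu(M)&=\sum_{\alpha\ge1}\omega^\alpha\cdot\mu_\alpha(M),\quad\text{where }\mu_\alpha(M)=\sum_{h(\PP)=\alpha}w_\PP(M),\\
\nu(M)&=\#\{\text{odd primes}\}+\sum_{\PP\text{ non-maximal},\ h(\PP)=0}\ell_\PP(M),
\end{align*}
the exponents $\alpha$ being taken in decreasing order. The {\it weighted length} of $M$ is
$$\kappa(M)=\mu(M)+\nu(M)+\delta(A/J(M)).$$
Its last two terms are finite.

\begin{thm}\label{main}
Every noetherian module $M$ over a commutative ring satisfies
$$\kappa(M)+\rk(\Lambda(M))\le\rk(M)<\kappa(M)+\omega.$$
The first inequality is an equality if and only if no member of $\Omega\cap\Ass(M)$ contains an odd prime. In particular, $\rk(M)=\kappa(M)$ if $M$ has no infinite simple submodule.
\end{thm}

If all simple subquotients of $M$ are finite, then $1+h(\PP)$ is the coheight of $\PP$ for every non-maximal $\PP\in\Supp(M)$. So $\kappa(M)=\ell'(M)$, and we recover Cornulier's theorem. At the other extreme, if $A$ is finitely generated over an infinite field, then $h(\PP)=\dim(A/\PP)$ and all primes of coheight one are exceptional.

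\begin{cor}\label{reduced}
Every reduced noetherian ring $A$ has rank $\kappa(A)$. If $A$ is a domain of dimension $d$, finitely generated over an infinite field, then its rank is $\omega^d$ for $d\ge2$, and $1+\ell(\widetilde A/A)$ for $d=1$.
\end{cor}

For example, over an infinite field $k$, the rings $k[t]$, $k[t^2,t^3]$ and $k[x,y]/(xy)$ have ranks $1$, $2$ and $3$. By Theorem \ref{main}, $k[x,y]/(y^{2n})$ and $k[x,y]/(y^{2n+1})$ have ranks $\omega\cdot n$ and $\omega\cdot n+1$.

The finite term left undetermined by Theorem \ref{main} is of a geometric nature. Let $\mm\in\Omega$ have perfect residue field $k$, and let $T$ be an $A_\mm$-module of finite length. Its Matlis dual $T^\vee$ is the set of $k$-points of an affine space of dimension $\ell(T)$, so it carries a Zariski topology (see Section \ref{sec:finite}). For an ideal $J$, set
$$e_J(T)=\max_X\Big(\dim X-\max_{x\in X}\ell(Jx)\Big),$$
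where $X$ ranges over the irreducible subsets of $T^\vee$ which generate it as a module. We have $0\le e_J(T)\le\ell(T)$, the first inequality coming from $X=T^\vee$.

A field $k$ is {\it large} if every smooth irreducible $k$-variety with a $k$-point has a Zariski dense set of $k$-points. Algebraically closed fields, real closed fields and $\mathbf{Q}_p$ are large, and so are algebraic extensions of large fields \cite{Pop,BF}.

\begin{thm}\label{exact}
Let $M$ be a noetherian module such that $A/\mm$ is perfect for every $\mm\in\Omega\cap\Ass(M)$. Then
$$\rk(M)\le\kappa(M)+\sum_{\mm\in\Omega\cap\Ass(M)}e_{J(M)}(\Lambda_\mm(M)),$$
with equality if these fields are also large.
\end{thm}

This gives the rank of every point in the space of marked algebras over $\mathbf{C}$, $\mathbf{R}$ or $\mathbf{Q}_p$. We do not give an exact formula valid for all modules and all residue fields. The equality in Theorem \ref{exact} can fail over $\mathbf{Q}$ (Proposition \ref{fails}), and the next result shows that no general formula can be effective.

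\begin{thm}\label{undec}
Let $k$ be an infinite field. From $f\in k[z_1,\dots,z_n]$ one can effectively construct a finite-dimensional local $k$-algebra whose rank is $n+1$ if and only if $f$ has no zero in $k^n$.
\end{thm}

Hilbert's tenth problem over $\mathbf{Q}(t)$ is unsolvable \cite{Den}, so no algorithm computes the rank of a finite-dimensional $\mathbf{Q}(t)$-algebra from its multiplication table. The recent preprints \cite{OAI,BB} give the same conclusion over $\mathbf{Q}$.

Sections \ref{sec:weighted} and \ref{sec:space} are preliminary, and Section \ref{sec:finite} contains the geometry. Theorems \ref{main} and \ref{exact} are proved in Section \ref{sec:cb}, and Theorem \ref{undec} in Section \ref{sec:other}.

\section{Weighted length}\label{sec:weighted}

We use two elementary facts, for which see \cite[Lemmas 5 and 6]{Co1}. If $N\subset M$ and $N_\PP$ has finite length, then
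\begin{equation}\label{add}
\ell_\PP(M/N)=\ell_\PP(M)-\ell_\PP(N).
\end{equation}
If $\PP\subsetneq\QQ$ are primes, then
\begin{equation}\label{unb}
\ell_\QQ(A/(\PP+\QQ^n))\to\infty\quad\text{as }n\to\infty.
\end{equation}

\begin{lem}\label{coprimary}
If $1\le j\le\ell_\PP(M)$, then $M$ has a submodule $K$ with $\Ass(K)=\{\PP\}$ and $\ell_\PP(K)=j$.
\end{lem}
\begin{proof}
Let $K'\subset M$ be the preimage of an $A_\PP$-submodule of length $j$ of $M_\PP$. Then $\PP$ is minimal in $\Supp(K')$. In a reduced primary decomposition of $0$ in $K'$, let $K$ be the intersection of the components belonging to primes other than $\PP$. None of these primes lies in $\PP$, so $K_\PP=K'_\PP$. Moreover $K$ embeds into the quotient of $K'$ by the $\PP$-primary component.
\end{proof}

Call a submodule $N\subset M$ {\it small} if for every non-maximal $\PP\in\Supp(N)$, either $h(\PP)=0$, or $\PP$ is odd and $\ell_\PP(N)=1$. In both cases $\PP$ has coheight one. Submodules of small submodules are small.

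\begin{lem}\label{small}
If $N\subset M$ is not small, then $\mu(M/N)<\mu(M)$. If $N$ is small, then $\mu(M/N)=\mu(M)$, the odd primes of $M/N$ are those of $M$ outside $\Supp(N)$, and $\nu(M/N)\le\nu(M)$, with equality only if $N$ has finite length.
\end{lem}
\begin{proof}
Suppose first that $N$ has dimension at most one. Then (\ref{add}) holds at every non-maximal prime. All the assertions follow, since for $1\le b\le a$ we have $\lfloor(a-b)/2\rfloor=\lfloor a/2\rfloor$ exactly when $b=1$ and $a$ is odd.

Otherwise $N$ is not small, and the largest value $\alpha$ of $h$ on $\Supp(N)$ is at least $1$. It is attained at a non-exceptional prime: this is clear if $\alpha\ge2$, and if $\alpha=1$ any prime of coheight at least two in $\Supp(N)$ will do. A prime with $h>\alpha$ is outside $\Supp(N)$, and a prime with $h=\alpha$ is outside $\Supp(N)$ or minimal in it. By (\ref{add}), passing to $M/N$ preserves $\mu_\beta$ for $\beta>\alpha$ and lowers $\mu_\alpha$.
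\end{proof}

Consequently, if $N\subset N'$ are small in $M$, then $N'/N$ is small in $M/N$.

Let $J_1,J_2$ be the intersections of two disjoint finite sets of exceptional primes. The embedding of $A/(J_1\cap J_2)$ into $A/J_1\times A/J_2$ has cokernel $A/(J_1+J_2)$, which has finite length, and the two rings have the same normalization. Hence
\begin{equation}\label{delta}
\delta_\mm(A/(J_1\cap J_2))=\delta_\mm(A/J_1)+\delta_\mm(A/J_2)+\ell((A/(J_1+J_2))_\mm).
\end{equation}
Thus $\delta(B)$ is finite whenever $B=A/J$ with $J$ a finite intersection of exceptional primes. For $\mm\in\Omega$, the ring $\widetilde B_\mm$ is then a finite $A_\mm$-algebra. It is a finite product of semilocal Dedekind domains, and so a principal ideal ring. It is zero if and only if $J\not\subset\mm$.

\section{The space of submodules}\label{sec:space}

Since submodules are finitely generated, a basis of neighbourhoods of $N\in\Sub(M)$ is given by the sets
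$$\{N'\mid N\subset N',\ L_1\not\subset N',\dots,L_j\not\subset N'\},$$
where the $L_i$ are submodules not contained in $N$. So the point $N$ has rank $\rk(M/N)$. Also $\rk(M)\le\ell(M)$, by induction from the formula $\ell(M)=\sup_{N\ne0}(\ell(M/N)+1)$. The space $\Sub(\Lambda(M))$ is the product of the spaces $\Sub(\Lambda_\mm(M))$, which are finite for $\mm\notin\Omega$. Therefore
\begin{equation}\label{prod}
\rk(\Lambda(M))=\sum_{\mm\in\Omega}\rk(\Lambda_\mm(M)).
\end{equation}

\begin{lem}\label{basic}
Let $K$ be a submodule of $M$.
\begin{itemize}
\item[(i)] $\rk(K)\le\rk(M)$. If $M/K$ has finite length, then $\rk(M)\le\rk(K)+\ell(M/K)$.
\item[(ii)] If $\rk(M/N)\ge\beta$ for all $N$ in a neighbourhood of $0$ in $\Sub(K)$, then $\rk(M)\ge\beta+\rk(K)$. When $\rk(K)>0$, it suffices to assume this for $N\ne0$.
\item[(iii)] $\rk(M_1\oplus M_2)\ge\rk(M_1)+\rk(M_2)$ for all noetherian $M_1,M_2$.
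\end{itemize}
\end{lem}
\begin{proof}
(i) The first assertion holds because $\Sub(K)$ is a subspace of $\Sub(M)$. For the second, put $\psi(N)=\rk(K/(K\cap N))+\ell(M/(K+N))$. If $N'\ne N$ is close to $N$, neither term increases. One of them decreases, because $K\cap N'\ne K\cap N$ or $K+N'\ne K+N$. So $\psi(N')<\psi(N)$, and $\rk(M/N)\le\psi(N)$ follows by induction.

(ii) The neighbourhood lies in the $\beta$-th derived set of $\Sub(M)$, so its $\gamma$-th derived set lies in the $(\beta+\gamma)$-th. The last assertion holds because derived sets are closed.

(iii) Apply (ii) with $K=M_2$ and $\beta=\rk(M_1)$, using (i).
\end{proof}

The rank can increase under passage to a quotient, but not in the following situation.

\begin{lem}\label{shift}
Let $\PP$ be a non-maximal prime and $L,Y$ noetherian modules with $\Ass(L)=\{\PP\}$. Then $\rk(Y\oplus L)>\rk(Y\oplus L/N)$ for every nonzero $N\subset L$. In particular, no subquotient of $L$ has larger rank than $L$. Moreover $\rk(M)\ge\ell_\PP(M)$ for every noetherian $M$.
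\end{lem}
\begin{proof}
Choose a maximal ideal $\mm\supset\PP$ and $f\in\mm-\PP$. Multiplication by $f$ is injective on $L$, and $\bigcap f^nL=0$ since $L$ embeds into $L_\mm$. So the nonzero submodules $f^nN$ tend to $0$. As $L/f^nN$ contains $f^nL/f^nN\simeq L/N$, Lemma \ref{basic}(i) gives the first two assertions. The last follows by induction on $j=\ell_\PP(M)$: take $L\subset M$ with $\ell_\PP(L)=j$ as in Lemma \ref{coprimary}, and $N\simeq A/\PP$.
\end{proof}

\section{Modules of finite length}\label{sec:finite}

In this section $(R,\mm)$ is a noetherian local ring with infinite residue field $k$, and modules have finite length. Matlis duality $T\mapsto T^\vee$ is exact and preserves lengths and annihilators. The map $N\mapsto N^\perp=(T/N)^\vee$ is an order-reversing bijection from $\Sub(T)$ to $\Sub(T^\vee)$. A basic neighbourhood of $0$ in $\Sub(T)$ thus consists of those $N$ for which $N^\perp$ lies in none of finitely many given proper submodules of $T^\vee$. If $G$ is an $R$-algebra of finite length which is a principal ideal ring, then $G$ is Gorenstein, so $G^\vee\simeq G$ as $G$-modules.

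The next lemma abstracts an argument from the proof of \cite[Lemma 15]{Co1}.

\begin{lem}\label{cyclic}
$\rk(T)\ge\ell(T)-\ell(R/I)$ for every ideal $I$ of finite colength which annihilates $T$.
\end{lem}
\begin{proof}
We use induction on $\ell(T)$, and may assume $\ell(T)>\ell(R/I)$. Then $T^\vee$ is not cyclic, so the socle of $T$ has dimension at least two. Hence $T$ has infinitely many simple submodules $N$. They accumulate at $0$, and the induction hypothesis applies to each $T/N$.
\end{proof}

Together with Lemma \ref{basic}(i), this gives $\rk(k^n)=n-1$ for $n\ge1$.

For the rest of the section, $k$ is perfect, with algebraic closure $\bar k$. In positive characteristic, let $C\subset\bar C$ be the rings of Witt vectors of $k\subset\bar k$, and let $[t]\in\bar C$ be the multiplicative representative of $t\in\bar k$. In characteristic zero, let $C=k$, $\bar C=\bar k$ and $[t]=t$. By Cohen's theorem, the completion of $R$ has a $C$-algebra structure inducing the identity on $k$; we fix one. The functor $D\mapsto\bar D=D\otimes_C\bar C$ is exact and preserves lengths. We view $\bar D$ as a module over $\bar R=(R/\mm^q)\otimes_C\bar C$, with $q$ large.

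Write $D$ as a direct sum of cyclic $C$-modules. Taking coordinates (Witt coordinates in positive characteristic) identifies $D\subset\bar D$ with $k^{\ell(D)}\subset\bar k^{\ell(D)}$. This is Greenberg's construction \cite{Gre}. Addition, multilinear maps and $(t,x)\mapsto[t]x$ are polynomial in these coordinates. In particular the Zariski topology of $\bar D$ does not depend on the decomposition. We give $D$ the induced topology, and define the dimension of a subset as that of its closure in $\bar D$.

An injective $\bar C$-linear map is an injective homomorphism of algebraic groups, hence a homeomorphism onto a closed subset. So a submodule of $D$ or $\bar D$ is closed and irreducible, its dimension is its length, and its own topology is the induced one.

For an ideal $I$ of $\bar R$, the sets $\{x\in\bar D\mid\ell(Ix)\le n\}$ are closed. Indeed, the fibre over $x$ of $\{(a,x)\in I\times\bar D\mid ax=0\}$ is irreducible of dimension $\ell(I)-\ell(Ix)$, and its dimension at $(0,x)$ is upper semicontinuous in $x$. The same statement follows for $D$ and ideals of $R$.

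\begin{lem}\label{drop}
For every ideal $J$, we have $e_J(T/N)<e_J(T)$ for all nonzero $N$ close to $0$.
\end{lem}
\begin{proof}
Put $D=T^\vee$ and $D(n)=\{x\in D\mid\ell(Jx)\le n\}$. The sets $D(n)$ have only finitely many irreducible components altogether. For $N$ close to $0$, the module $N^\perp$ lies in no proper submodule generated by one of these components.

Take such an $N\ne0$. Let $X$ be an irreducible generating subset of $N^\perp$, let $n=\max_X\ell(Jx)$, and let $X'$ be a component of $D(n)$ containing $X$. Then $X'$ generates $D$. So $X'\cap N^\perp$ is a proper closed subset of $X'$, and $\dim X-n<\dim X'-n\le e_J(T)$.
\end{proof}

\begin{prop}\label{large}
If $k$ is perfect and large, then $\rk(T)=e_R(T)$.
\end{prop}
\begin{proof}
We use induction on $\ell(T)$. The inequality $\le$ follows from Lemma \ref{drop}. For the converse, assume $e=e_R(T)>0$, and let $X\subset D=T^\vee$ realize the maximum. We may take $X$ closed in $D$. It is then the set of $k$-points of a geometrically integral $k$-variety $\mathcal{X}$, in which it is dense.

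The module $D$ is not cyclic, since otherwise $X$ would contain a generator and $e$ would be $0$. So there are linearly independent $R$-linear forms $f_1,f_2:D\to k$. As $X$ generates $D$, the rational function $f=f_1/f_2$ on $\mathcal{X}$ is well defined and not constant. In characteristic $p$, write $f=g^{p^a}$ where $g\in k(\mathcal{X})$ is not a $p$-th power; in characteristic zero let $g=f$. Since $k$ is perfect, $dg\ne0$. So there is a dense open subvariety $U$ on which $f_2$ does not vanish and $g$ is a smooth morphism to the affine line.

Let $H_1,\dots,H_j$ be proper submodules of $D$. As $X$ is irreducible and lies in no $H_i$, there is $x\in X\cap U$ outside all of them. The connected component through $x$ of the fibre of $g|_U$ is smooth and has a $k$-point. Since $k$ is large, its set $X_1$ of $k$-points is irreducible of dimension $\dim X-1$. The form $f_1-f(x)f_2$ vanishes on $X_1$. So $X_1$ generates a proper submodule $N^\perp$ of $D$, which lies in no $H_i$, and $\rk(T/N)=e_R(T/N)\ge e-1$. We have found such a nonzero $N$ in every neighbourhood of $0$, whence $\rk(T)\ge e$.
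\end{proof}

The following estimate will control the torsion created when we divide by a small submodule. The proof degenerates an extension to the split one.

\begin{lem}\label{key}
Let $\rho:R\to G$ be an algebra of finite length which is a principal ideal ring. Let $J\subset J'$ be ideals of $R$ with $\rho(J)=0$. Let $T\subset T'$ be $R$-modules such that $T'/T$ is a subquotient of the $R$-module $G$. Then
$$e_{J'}(T')\le e_J(T)+\ell(G/\rho(J')),$$
where $G/\rho(J')$ is a quotient of $R$-modules.
\end{lem}
\begin{proof}
Let $\pi:T'^\vee\to T^\vee$ be the dual surjection. Its kernel $D_0$ is a subquotient of $G^\vee\simeq G$, say $D_0\subset G/L$. Let $X'$ be an irreducible generating subset of $T'^\vee$. Then $X=\pi(X')$ is an irreducible generating subset of $T^\vee$. Set $n'=\max_{X'}\ell(J'y)$ and $n=\max_X\ell(Jy)$. It is enough to prove
\begin{equation}\label{goal}
\dim X'-\dim X\le n'-n+\ell(G/\rho(J')).
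\end{equation}
Choose $x'\in X'$ such that $x=\pi(x')$ satisfies $\ell(Jx)=n$.

We now extend scalars to $\bar C$ and replace $X'$ and $X$ by their closures, keeping the same notation. The bound $\ell(J'y)\le n'$ still holds on $X'$. Since $k$ is perfect, a generator of the radical of $G$ still generates the radical after extension. So $G$ still has only finitely many ideals.

The fibre $F=\{u\in D_0\mid x'+u\in X'\}$ is nonempty, so it has dimension at least $\dim X'-\dim X$. Put $I=\{a\in J'\mid ax=0\}$ and $c=n'-\ell(J'x)\ge0$. The kernel of $J'(x'+u)\to J'x$ is $I(x'+u)$, so $\ell(I(x'+u))\le c$ for $u\in F$. Consider the closed set
$$\Gamma=\{(t,u)\in\bar k\times D_0\mid\ell(I([t]x'+u))\le c\}.$$
It is stable under $(t,u)\mapsto(st,[s]u)$ for all $s\in\bar k$. It contains $\{1\}\times F$, so $\dim\Gamma\ge\dim F+1$. Since $\bar k$ is irreducible, each component of $\Gamma$ is also stable under these maps, and so contains $(0,0)$. By the principal ideal theorem, the section by $t=0$, namely
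$$F_0=\{u\in D_0\mid\ell(Iu)\le c\},$$
has dimension at least $\dim F$.

Let $u\in F_0$, and let $g\in G$ be a lift of $u$. The module $(Gg+L)/L$ contains $u$, and its quotient by $Iu$ is a quotient of $G/\rho(I)$. So its length is at most $c+\ell(G/\rho(I))$. As there are only finitely many ideals $Gg$, we get
$$\dim F_0\le c+\ell(G/\rho(I)).$$
Finally, $\rho(J')/\rho(I)$ is a quotient of $J'/(I+J)\simeq J'x/Jx$. Hence $\ell(G/\rho(I))\le\ell(G/\rho(J'))+\ell(J'x)-n$, and (\ref{goal}) follows.
\end{proof}

\section{Cantor-Bendixson rank}\label{sec:cb}

We return to the noetherian ring $A$, and begin with the lower bounds.

\begin{lem}\label{omega}
Let $h(\PP)=1$. If $\PP$ is exceptional, let $K$ be a noetherian module with $\Ass(K)=\{\PP\}$ and $\ell_\PP(K)=2$. Otherwise let $K=A/\PP$. Then $\rk(K)\ge\omega$.
\end{lem}
\begin{proof}
By Lemma \ref{shift}, it suffices to find subquotients of $K$ of rank at least $n$, for every integer $n$.
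\begin{itemize}
\item Suppose that $\PP$ is exceptional. Take $\mm\in\Omega$ containing $\PP$ and a submodule $K_1\simeq A/\PP$ of $K$. The module $K/\mm^nK_1$ contains a copy of $Y=A/(\PP+\mm^n)$. It has $\ell_\PP=1$, so it also contains a copy of $A/\PP$, which meets $Y$ trivially. Thus $Y\oplus Y$ is a subquotient of $K$, and its rank is at least $\ell(Y)\ge n$ by Lemma \ref{cyclic}.

\item Suppose that $\PP$ has coheight at least two, and take a non-maximal prime $\QQ\supsetneq\PP$. By (\ref{unb}) and Lemma \ref{shift}, $A/(\PP+\QQ^j)$ has rank at least $n$ for large $j$.

\item In the remaining case, $B=A/\PP$ has dimension one and $\delta(B)=\infty$. Choose a finite $B$-subalgebra $B'\subset\widetilde B$ with $\sum_{\mm\in\Omega}\ell((B'/B)_\mm)\ge n$, and a nonzero $f\in B$ with $fB'\subset B$. Then $Y=B'/fB'$ has finite length and is isomorphic to a subquotient of $B$. It is killed by the ideal $fB'$ of $B$, so Lemma \ref{cyclic} gives $\rk(Y_\mm)\ge\ell((B'/B)_\mm)$ for $\mm\in\Omega$. Hence $\rk(Y)\ge n$.\qedhere
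\end{itemize}
\end{proof}

The next induction is modelled on that of \cite[Proposition 8]{Co1}.

\begin{prop}\label{mulower}
$\rk(M)\ge\mu(M)$ for every noetherian module $M$.
\end{prop}
\begin{proof}
We use induction on $\ell(M)$, and may assume $\mu(M)\neq0$. Let $\alpha\ge1$ be least with $\mu_\alpha(M)\ne0$. Write $\mu(M)=\beta+\omega^\alpha$, where $\beta$ is obtained by lowering this coefficient by one. Choose $\PP$ with $h(\PP)=\alpha$ and $w_\PP(M)>0$. If $\PP$ is exceptional, let $K\subset M$ be given by Lemma \ref{coprimary} with $j=2$. Otherwise take a submodule $K\simeq A/\PP$.

The only prime of $\Supp(K)$ with $h\ge\alpha$ is $\PP$. So for every nonzero $N\subset K$, induction and (\ref{add}) give $\rk(M/N)\ge\mu(M/N)\ge\beta$. By Lemma \ref{basic}(ii), it remains to show $\rk(K)\ge\omega^\alpha$.

For $\alpha=1$ this is Lemma \ref{omega}. Let $\alpha\ge2$, and let $\QQ\supsetneq\PP$ satisfy $h(\QQ)\ge1$. By Lemma \ref{shift} and induction, $\rk(K)\ge\mu(A/(\PP+\QQ^n))$ for all $n$. So $\rk(K)\ge\omega^{h(\QQ)+1}$ by (\ref{unb}). The supremum of these ordinals over $\QQ$ is $\omega^\alpha$.
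\end{proof}

\begin{prop}\label{lower}
We have $\rk(M)\ge\kappa(M)+\rk(\Lambda(M))$, with strict inequality if some member of $\Omega\cap\Ass(M)$ contains an odd prime. If all members of $\Omega\cap\Ass(M)$ have perfect large residue fields, then
$$\rk(M)\ge\kappa(M)+\sum_{\mm\in\Omega\cap\Ass(M)}e_{J(M)}(\Lambda_\mm(M)).$$
\end{prop}
\begin{proof}
Put $J=J(M)$ and $B=A/J$. Let $\Sigma$ be the finite set of $\mm\in\Omega$ which are associated to $M$ or satisfy $\delta_\mm(B)\ne0$. Fix a large integer $q$, and let $G=\bigoplus_{\mm\in\Sigma}\widetilde B/\mm^q\widetilde B$. This module has finite length. Since $\widetilde B$ is the product of the normalizations of the $A/\PP$ for $\PP$ odd, $G$ is a direct sum of proper quotients of nonzero fractional ideals $L_\PP$ of these domains, one for each odd $\PP$. We embed $L_\PP$ into $A/\PP$, and so into $M$.

For each non-maximal $\PP\in\Ass(M)$ with $h(\PP)=0$, take $L_\PP\subset M$ as in Lemma \ref{coprimary} with $j=\ell_\PP(M)$. The sum $K$ of $\Lambda(M)$ and of all the $L_\PP$ is direct, because the summands have disjoint sets of associated primes. It is small. So $\rk(M)\ge\mu(M)+\rk(K)$ by Lemma \ref{small}, Proposition \ref{mulower} and Lemma \ref{basic}(ii). Applying Lemmas \ref{shift} and \ref{basic}(iii) to the summands of $K$, we obtain
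\begin{equation}\label{local}
\rk(M)\ge\mu(M)+\nu(M)+\sum_{\mm\in\Sigma}\rk(\Lambda_\mm(M)\oplus G_\mm).
\end{equation}

Fix $\mm\in\Sigma$. Put $R=A_\mm$, $k=A/\mm$, $T=\Lambda_\mm(M)$, $d=\delta_\mm(B)$ and $\cc=\Ann_R(G_\mm)$. The image of $\Ann_R(T)$ in $\widetilde B_\mm$ has finite colength, so it contains $\mm^q\widetilde B_\mm$ if $q$ is large enough. Then
$$\ell(R/\cc)=\ell(G_\mm)-d\qquad\text{and}\qquad\cc\subset JR+\Ann_R(T).$$
Lemma \ref{cyclic} gives $\rk(G_\mm)\ge d$, so $\rk(T\oplus G_\mm)\ge d+\rk(T)$.

Suppose that $T\ne0$ and $J\subset\mm$. Then $\cc$ is a proper ideal, and Lemma \ref{cyclic} gives $\rk(k\oplus G_\mm)\ge d+1$. For every proper submodule $N$ of $T$, the module $T/N\oplus G_\mm$ contains $k\oplus G_\mm$. So $\rk(T\oplus G_\mm)\ge d+1+\rk(T)$ by Lemma \ref{basic}(ii). With (\ref{local}) and (\ref{prod}), this proves the first assertion.

Finally, suppose that $k$ is perfect and large. For $(x,u)\in T^\vee\oplus G_\mm^\vee$ we have
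$$\ell(R(x,u))\le\ell(R/\cc)+\ell(\cc x)\le\ell(G_\mm)-d+\ell(Jx).$$
If $X$ is an irreducible generating subset of $T^\vee$, then $X\times G_\mm^\vee$ is one of $T^\vee\oplus G_\mm^\vee$, of dimension $\dim X+\ell(G_\mm)$. So Proposition \ref{large} gives $\rk(T\oplus G_\mm)\ge d+e_J(T)$, and we conclude by (\ref{local}).
\end{proof}

We turn to the upper bounds. Fix $M$, put $J=J(M)$, and let $\ZZ\subset\Sub(M)$ be the subspace of small submodules. For $N\in\ZZ$ and $\mm\in\Omega$, every prime of $\Supp(N)$ strictly contained in $\mm$ is odd. A {\it gauge} at $\mm\in\Omega$ is a function $\eps:\ZZ\to\mathbf{N}$ with the following property: for every $N\in\ZZ$ and every $N'\in\ZZ$ close enough to $N$, we have $\eps(N')\le\eps(N)$, and the inequality is strict if $(N'/N)\cap\Lambda_\mm(M/N)\ne0$. We construct gauges in three situations.

\begin{lem}\label{gauge0}
If $\mm\in\Omega$ contains no odd prime, then $\eps(N)=\rk(\Lambda_\mm(M/N))$ is a gauge at $\mm$. It vanishes identically if $\mm\notin\Ass(M)$.
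\end{lem}
\begin{proof}
For $N\subset N'$ in $\ZZ$, the module $(N'/N)_\mm$ has finite length. So $\Lambda_\mm(M/N')$ is the quotient of $\Lambda_\mm(M/N)$ by its intersection with $N'/N$. This intersection is close to $0$ when $N'$ is close to $N$. Both assertions follow.
\end{proof}

The second construction uses, in dual form, the classical device of moving a fractional ideal of a curve singularity between the ring and its normalization (compare \cite{GP}).

\begin{lem}\label{gauge1}
If $\mm\in\Omega-\Ass(M)$, there is a gauge at $\mm$ bounded above by $\delta_\mm(A/J)$.
\end{lem}
\begin{proof}
By Lemma \ref{gauge0} we may assume $J\subset\mm$. Put $R=A_\mm$, $B=A/J$, $\OO=\widetilde B_\mm$ and $d=\delta_\mm(B)$. Choose $f\in\mm R$ which is not a zero divisor on $M_\mm$. Then $B_\mm[1/f]=\OO[1/f]$ is the product of the fraction fields of the $A/\PP$, for odd $\PP\subset\mm$.

For $N\in\ZZ$, put $V(N)=N_\mm[1/f]\subset M_\mm[1/f]$. This is the direct sum of the $N_\PP$ over the same primes, and each $N_\PP$ is zero or simple. So $V(N)$ is a cyclic $\OO[1/f]$-module. Let $N^\flat$ be the largest $\OO$-submodule of $V(N)$ contained in $N_\mm$. It contains $f^a\OO N_\mm$ as soon as $f^a\OO\subset B_\mm$. We claim that
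$$\eps(N)=d-\ell(N_\mm/N^\flat)$$
is a gauge.

First, $\eps(N)\ge0$. Indeed, the $\OO$-module $\OO N_\mm$ is cyclic, so $\OO N_\mm/N^\flat$ can be identified with a quotient ring $G$ of $\OO$ of finite length. Its $R$-submodule $H=N_\mm/N^\flat$ contains no nonzero ideal of $G$. Hence $H^\perp\subset G^\vee\simeq G$ lies in no maximal ideal of $G$. As $A/\mm$ is infinite, $H^\perp$ is not a finite union of proper $R$-submodules. So it contains a unit $u$ of $G$, and
$$\ell(H)=\ell(G/H^\perp)\le\ell(G/Ru)\le\ell(\OO/B_\mm)=d.$$

Now fix $N\in\ZZ$. The torsion $\OO$-module $V(N)/N^\flat$ has finitely many simple submodules $L_i/N^\flat$, at most one for each maximal ideal of $\OO$. No $L_i$ lies in $N_\mm$. If $L_i\subset M_\mm$, then $(L_i+N_\mm)/N_\mm$ is a nonzero submodule of $\Lambda_\mm(M/N)$. So for $N'\in\ZZ$ close to $N$, the module $N'_\mm$ contains no $L_i$. This forces $(N')^\flat\cap V(N)=N^\flat$, and we obtain embeddings
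$$N_\mm/N^\flat\ \subset\ (N'_\mm\cap V(N))/N^\flat\ \hookrightarrow\ N'_\mm/(N')^\flat.$$
The preimage of $\Lambda_\mm(M/N)$ in $M_\mm$ lies in $V(N)$. So the first embedding is strict if $N'/N$ meets $\Lambda_\mm(M/N)$ nontrivially.
\end{proof}

\begin{lem}\label{gauge2}
If $\mm\in\Omega$ has perfect residue field, then
$$\eps(N)=\delta_\mm(A/J(M/N))+e_{J(M/N)}(\Lambda_\mm(M/N))$$
is a gauge at $\mm$.
\end{lem}
\begin{proof}
Let $N'\in\ZZ$ be close to $N$, and define $N_1$ by $N_1/N=(N'/N)\cap\Lambda_\mm(M/N)$. Then $J(M/N_1)=J(M/N)$, and $\Lambda_\mm(M/N_1)$ is the quotient of $\Lambda_\mm(M/N)$ by $N_1/N$. By Lemma \ref{drop}, $\eps(N_1)<\eps(N)$ unless $N_1=N$. It remains to prove $\eps(N')\le\eps(N_1)$.

Put $T=\Lambda_\mm(M/N_1)$, $T'=\Lambda_\mm(M/N')$ and $J'=J(M/N')$. Since $N'/N_1$ meets $T$ trivially, $T$ embeds into $T'$. Let $S$ be the set of odd primes of $M/N_1$ lying in $\Supp(N'/N_1)$, and $J_1$ their intersection. By Lemma \ref{small}, $J(M/N_1)=J_1\cap J'$, and no member of $S$ is odd for $M/N'$. Let $\OO$ be the normalization of $(A/J_1)_\mm$.

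Let $L$ be the preimage of $T'$ in $(M/N_1)_\mm$. The associated primes of $L/T$ are the members of $S$ contained in $\mm$, and its localization at each of them is simple. So $L/T$ embeds into the total ring of fractions of $\OO$. Being finitely generated, it embeds into $\OO$. Thus $T'/T$ is a subquotient of finite length of the $A_\mm$-module $\OO$. By the Artin-Rees lemma, it is a subquotient of $G=\OO/\mm^q\OO$ for large $q$. If $\rho:A_\mm\to G$ is the natural map, then by (\ref{delta})
\begin{align*}
\ell(G/\rho(J'_\mm))&\le\delta_\mm(A/J_1)+\ell((A/(J_1+J'))_\mm)\\
&=\delta_\mm(A/(J_1\cap J'))-\delta_\mm(A/J').
\end{align*}
Lemma \ref{key}, applied to the ideals $(J_1\cap J')_\mm\subset J'_\mm$, now gives $\eps(N')\le\eps(N_1)$.
\end{proof}

\begin{prop}\label{upper}
Let $M$ be a noetherian module.
\begin{itemize}
\item[(i)] Suppose given a gauge $\eps_\mm$ at each $\mm\in\Omega$, all but finitely many of them vanishing identically. Then $\rk(M)\le\mu(M)+\nu(M)+\sum_\mm\eps_\mm(0)$.
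\item[(ii)] In all cases, $\rk(M)<\mu(M)+\omega$.
\end{itemize}
\end{prop}
\begin{proof}
We prove both statements by induction on $\mu(M)$.

(i) If $N\notin\ZZ$, then Lemma \ref{small} and the induction hypothesis give $\rk(M/N)<\mu(M/N)+\omega\le\mu(M)$. For $N\in\ZZ$, put
$$\varphi(N)=\nu(M/N)+\sum_\mm\eps_\mm(N).$$
Let $N'\in\ZZ-\{N\}$ be close to $N$. No term of $\varphi$ increases from $N$ to $N'$, and we check that one decreases. If $N'/N$ has infinite length, then $\nu$ decreases by Lemma \ref{small}. Otherwise $N'/N$ lies in $\Lambda(M/N)$, which is the direct sum of a finite module and of finitely many $\Lambda_\mm(M/N)$ with $\mm\in\Omega$. Since $N'$ is close to $N$, the module $N'/N$ meets the finite summand trivially. Being the sum of its primary components, it meets one of the other summands, and the corresponding $\eps_\mm$ decreases.

Thus $\varphi(N')<\varphi(N)$. By induction on $\varphi(N)$, we get $\rk(M/N)\le\mu(M)+\varphi(N)$ for all $N\in\ZZ$, in particular for $N=0$.

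(ii) By the Artin-Rees lemma, $M'=\Ann(\Lambda(M))^qM$ satisfies $\Lambda(M')=0$ for large $q$. It has finite colength in $M$, so $\mu(M')=\mu(M)$. By Lemma \ref{gauge1}, the statement (i) just proved applies to $M'$. We conclude by Lemma \ref{basic}(i).
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{exact}]
The lower bounds, and the necessity of the condition for equality in Theorem \ref{main}, are in Proposition \ref{lower}. The inequality $\rk(M)<\kappa(M)+\omega$ is Proposition \ref{upper}(ii).

For the other upper bounds, apply Proposition \ref{upper}(i), using the gauge of Lemma \ref{gauge1} at each $\mm\in\Omega-\Ass(M)$. At $\mm\in\Omega\cap\Ass(M)$, use Lemma \ref{gauge0} together with (\ref{prod}) for the equality in Theorem \ref{main}, and Lemma \ref{gauge2} for Theorem \ref{exact}.

Finally, if $M$ has no infinite simple submodule, then $\Omega\cap\Ass(M)$ is empty and $\Lambda(M)$ is finite, so $\rk(M)=\kappa(M)$.
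\end{proof}

\begin{proof}[Proof of Corollary \ref{reduced}]
The associated primes of a reduced ring are minimal, so an associated maximal ideal contains no odd prime. Moreover each $\Lambda_\mm(A)$ is zero or simple, so $\rk(\Lambda(A))=0$. Thus $\rk(A)=\kappa(A)$. For a domain as in the statement, the only associated prime is $0$. It satisfies $h(0)=d$, and it is odd exactly when $d=1$.
\end{proof}

\section{Comments on other residue fields}\label{sec:other}

Let $k$ be an infinite field, $g\in k[y_1,\dots,y_d]$ and $c\ge1$. We attach to these data an algebra $S=S(g,c)$. Elementary operations transform
$$\begin{pmatrix}a+bb'&0\\0&1\end{pmatrix}\quad\text{into}\quad\begin{pmatrix}a&b\\-b'&1\end{pmatrix}.$$
Repeating this step (Higman's linearization \cite{Hig}), we obtain a square matrix $\Psi$ with entries of degree at most one, equivalent over the polynomial ring to $\operatorname{diag}(g,1,\dots,1)$. Homogenize it with a variable $y_0$, so that $\Psi(v)$ depends linearly on $v\in V=k^{d+1}$. Let $\Phi(v)$ be the symmetric bilinear form, on a vector space $U$, whose matrix is the direct sum of $c$ copies of
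$$\begin{pmatrix}0&\Psi(v)\\ \Psi(v)^t&0\end{pmatrix}.$$
Identify $k^d$ with the affine hyperplane $y_0=1$ of $V$. For $v\in k^d$, the kernel of $\Phi(v)$ has dimension $2c$ if $g(v)=0$, and is zero otherwise.

Define $S=k\oplus U\oplus V^*$, where $V^*$ annihilates $U\oplus V^*$ and the product of $u,u'\in U$ is the linear form $v\mapsto\Phi(v)(u,u')$. This is a local algebra. For a proper ideal $N$, let $V_N\subset V$ be the orthogonal of $N\cap V^*$. Since $UN\subset N\cap V^*$, the projection of $N$ to $U$ lies in the kernel of $\Phi(v)$ for every $v\in V_N$. In particular,
\begin{equation}\label{trap}
N\subset V^*\quad\text{if }g(v)\ne0\text{ for some }v\in V_N\cap k^d.
\end{equation}
Note that $V_N$ meets $k^d$ if and only if $y_0\notin N$.

\begin{proof}[Proof of Theorem \ref{undec}]
Take $c=d=n+1$ and
$$g(s,y_1,\dots,y_n)=f(y_1-s^2,\dots,y_n-s^{n+1}).$$
If $f$ has no zero in $k^n$, then by (\ref{trap}) every ideal not containing $y_0$ lies in $V^*$. So $\rk(S)=\rk(V^*)=n+1$.

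If $f(z)=0$, then $g$ vanishes at $v_s=(s,z_1+s^2,\dots,z_n+s^{n+1})\in k^d$ for all $s\in k$. A nonzero element of $V^*$ vanishes at only finitely many of these points. So the nonzero ideals $v_s^\perp\subset V^*$ accumulate at $0$. The socle of $S/v_s^\perp$ has dimension $2c+1$, so $\rk(S/v_s^\perp)\ge2c$. Hence $\rk(S)>2c>n+1$.
\end{proof}

The same algebras show that largeness cannot be omitted from Theorem \ref{exact}.

\begin{prop}\label{fails}
There is a finite-dimensional local $\mathbf{Q}$-algebra $S$ with $\rk(S)<e_S(S)$.
\end{prop}
\begin{proof}
Take an absolutely simple abelian surface over $\mathbf{Q}$ of positive Mordell-Weil rank. Embed a nonempty affine open subset of it as a closed subvariety of an affine space, contained in no hyperplane, and let $Y\subset\mathbf{Q}^d$ be its set of rational points. Then $Y$ is irreducible of dimension $2$. All curves on the surface have geometric genus at least two, so they have finitely many rational points by Faltings' theorem \cite{Fal}. Hence $Y$ meets each hyperplane in a finite set. Using a sum of squares, write $Y$ as the zero set in $\mathbf{Q}^d$ of one polynomial $g$, and let $S=S(g,d)$.

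In $S^\vee=\mathbf{Q}\oplus U^*\oplus V$, let $X$ be the set of elements whose last component $v$ is a nonzero multiple of a point of $Y$. It is irreducible and generating, of dimension $\dim U+4$. For $x\in X$ we have $\ell(Sx)=2+\operatorname{rank}\Phi(v)=\dim U+2-2d$. So $e_S(S)\ge2d+2$.

On the other hand, let $N$ be a nonzero ideal not containing $y_0$. By (\ref{trap}), $V_N\ne V$. If $V_N$ is a line, the ideals $N'$ close to $N$ satisfy $V_{N'}=V_N$, so $\dim(N'/N)\le2d$. Otherwise, for $N'$ close to $N$, the space $V_{N'}$ meets $\mathbf{Q}^d$ and is none of the finitely many lines spanned by points of $Y\cap V_N$. Then $N'\subset V^*$ by (\ref{trap}), so $\dim(N'/N)\le d$. In both cases, chains of ideals in a neighbourhood of $N$ have length at most $2d$, so $\rk(S/N)\le2d$. Therefore $\rk(S)\le2d+1$.
\end{proof}

\end{document}
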